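\documentclass[reqno,12pt]{amsart}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Newtonian limit for Maxwell fluids]
{A short proof of the Newtonian limit\\ for Maxwell fluid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Maxwell fluids, Newtonian limit, symmetric hyperbolic
systems, energy identity, convergence rate}

\begin{abstract}
We give a short proof of Yong's theorem that compressible flows obeying
the revised Maxwell relations stay within $O(\epsilon^2)$ in $H^s$ of a
given smooth Navier-Stokes flow. With pressure, velocity and total
stress as unknowns, the equations are coupled by a skew-symmetric
operator with constant coefficients, and the small parameters enter
only through one constant matrix. The theorem then follows from a single
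linear energy inequality. The two parameters need not be comparable.
\end{abstract}

\maketitle

\section{Introduction}

A Newtonian fluid has no memory. At each instant its viscous stress
$\tau$ is determined by the velocity $v$ through
\begin{equation}\label{newton}
\tau=-\nu\Big[\nabla v+(\nabla v)^T-\frac23(\nabla\cdot v)I\Big]
-\kappa(\nabla\cdot v)I,
\end{equation}
where the constants $\nu,\kappa>0$ are the shear and bulk viscosities
and $I$ is the $3\times3$ identity matrix. A viscoelastic fluid responds
with a delay, which Maxwell \cite{Max} modelled by adding a multiple of
$\partial_t\tau$ to the left side. Yong \cite{Y} let the shear and bulk
parts of the stress relax separately and arrived at the system
\begin{equation}\label{maxwell}
\begin{aligned}
\partial_t\rho+\nabla\cdot(\rho v)&=0,\\
\partial_t(\rho v)+\nabla\cdot(\rho v\otimes v)+\nabla p(\rho)
+\frac1{\epsilon_1}\nabla\cdot\tau_1+\frac1{\epsilon_2}\nabla\tau_2&=0,\\
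\partial_t\tau_1+\frac1{\epsilon_1}
\Big[\nabla v+(\nabla v)^T-\frac23(\nabla\cdot v)I\Big]
&=-\frac{\tau_1}{\nu\epsilon_1^2},\\
\partial_t\tau_2+\frac1{\epsilon_2}\nabla\cdot v
&=-\frac{\tau_2}{\kappa\epsilon_2^2}.
\end{aligned}
\end{equation}
Here $\rho>0$ is the density, $\tau_1$ is a symmetric traceless matrix,
$\tau_2$ is a scalar, and $\epsilon_1,\epsilon_2>0$ are small. The
pressure law is smooth with $p'>0$. This is the sense in which
``strictly increasing'' is used in \cite{Y}, where the Hessian of the
entropy has to be positive definite.

Formally, $\tau_1/\epsilon_1+\tau_2I/\epsilon_2$ approaches
\eqref{newton} as the parameters vanish, and \eqref{maxwell} becomes the
isentropic Navier-Stokes system. The main theorem of \cite{Y} justifies
this for $\epsilon_1=\epsilon_2=\epsilon$, with an error $O(\epsilon^2)$
in $H^s$. We reprove that theorem under the same hypotheses.

The proof in \cite{Y} uses conservative variables and the Hessian of an
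entropy as symmetrizer. Three kinds of remainders then carry a factor
$1/\epsilon$: commutators in the stress equations, space derivatives of
the symmetrizer, and its time derivative. The resulting inequality is
closed with a nonlinear Gronwall lemma and the convergence-stability
principle.

We take pressure, velocity and total stress as unknowns instead. The
stress equation is then linear with constant coefficients, so it
produces no commutator. The coupling between the unknowns also has
constant coefficients, so it cancels exactly at every order of
differentiation. The weight in the energy depends on the pressure alone,
whose equation contains no stress. What remains is one commutator
involving the stress, and the dissipation absorbs it. The error estimate
needs no entropy, no negative power of $\epsilon$, no estimate of a time
derivative of the error, and only the linear Gronwall inequality.

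We close with related work and the origin of the ingredients. Hu and
Racke \cite{HR} extended the limit to heat-conducting fluids, and Peng
\cite{P} treated further relaxed Euler systems, including global
convergence near equilibrium. General criteria for diffusive limits are
given in \cite{PW} and reviewed in \cite{MZ}. The work closest to ours
is that of Chen, Wang, Zhang and Zhao \cite{CWZZ}, on a model with one
relaxation time. They already use density, velocity and total stress,
with a diagonal symmetrizer and a quadratic stress energy. Their aim is
an estimate uniform in time around a much smoother, decaying flow, and
they add a relative entropy and cross estimates for that purpose. They
also state a short-time estimate (their Lemma 2.1) and omit the details.
Using the pressure to make the acoustic operator constant is a standard
device for low Mach number limits \cite{Ma,MS}. Absorbing commutators
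with the density into the dissipation is familiar from the Navier-Stokes
theory \cite{MN}. Thus the tools below are classical, and our
contribution is the short argument obtained by combining them.

Section 2 contains the change of unknowns and the linear energy
inequality. In Section 3 we state the theorem and reduce it to an a
priori bound, which is proved in Section 4.

\section{Skew-symmetric structure}

Let $\Omega$ be $\mathbb R^3$ or the three-dimensional torus. We write
$\|\cdot\|$, $\|\cdot\|_k$ and $|\cdot|_\infty$ for the norms of
$L^2(\Omega)$, $H^k(\Omega)$ and $L^\infty(\Omega)$. For matrices put
$\sigma:\tau=\tr(\sigma^T\tau)$ and $\tau^\circ=\tau-\frac13(\tr\tau)I$.
Finally, let $Dv=\frac12(\nabla v+(\nabla v)^T)$ and
$\epsilon=\max\{\epsilon_1,\epsilon_2\}$.

Our unknowns are $U=(q,v)$ and the symmetric matrix $\tau$, where
\[
q=p(\rho),\qquad \tau=\frac{\tau_1}{\epsilon_1}+\frac{\tau_2}{\epsilon_2}I .
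\]
The state $U$ ranges over the convex open set
$G=p((0,\infty))\times\mathbb R^3$. The old unknowns are recovered from
$\rho=p^{-1}(q)$, $\tau_1=\epsilon_1\tau^\circ$ and
$\tau_2=\frac{\epsilon_2}{3}\tr\tau$. Write the first two equations of
\eqref{maxwell} in terms of $U$. Multiply the third by $\epsilon_1/2$,
the fourth by $\epsilon_2I/3$, and add them. This gives the equivalent
system
\begin{equation}\label{system}
\partial_tU+v\cdot\nabla U+B(q)L(U,\tau)=0,\qquad
N\partial_t\tau+M\tau+Dv=0,
\end{equation}
in which
\begin{gather*}
B(q)=\operatorname{diag}\big(\rho p'(\rho),\rho^{-1}I\big),\qquad
L(U,\tau)=(\nabla\cdot v,\ \nabla q+\nabla\cdot\tau),\\
M\tau=\frac{\tau^\circ}{2\nu}+\frac{\tr\tau}{9\kappa}I,\qquad
N\tau=\frac{\epsilon_1^2}{2}\tau^\circ+\frac{\epsilon_2^2}{9}(\tr\tau)I .
\end{gather*}
Newton's law \eqref{newton} reads $M\tau+Dv=0$. Hence \emph{the
Navier-Stokes system is \eqref{system} with $N$ replaced by $0$}. Both
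$M$ and $N$ are symmetric and positive definite. With
$\mu=\min\{\frac1{2\nu},\frac1{3\kappa}\}$ we have
\begin{equation}\label{MN}
M\tau:\tau\ge\mu|\tau|^2,\qquad |N\tau|\le\epsilon^2|\tau|,\qquad
N\tau:\tau=\tfrac12|\tau_1|^2+\tau_2^2 .
\end{equation}

For any $w=(\pi,u)$ and any symmetric $\sigma$,
\begin{equation}\label{skew}
w\cdot L(w,\sigma)+\sigma:Du=\nabla\cdot(\pi u+\sigma u).
\end{equation}
In other words, the operator $(w,\sigma)\mapsto(L(w,\sigma),Du)$ has
constant symmetric coefficient matrices. So \eqref{system} is symmetric
hyperbolic once its first equation is multiplied by $A(q)=B(q)^{-1}$.

\begin{lem}\label{energy}
Let $U=(q,v)$ be $C^1$ on $\Omega\times[0,T]$, with bounded first
derivatives and with values in a compact set $G_1\subset G$. Assume that
$\partial_tq+v\cdot\nabla q=-\rho p'(\rho)\nabla\cdot v$. If
$w=(\pi,u)$, $\sigma=\sigma^T$, $f$ and $g$ lie in $C([0,T],L^2)$ and
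satisfy
\begin{equation}\label{linear}
\partial_tw+v\cdot\nabla w+B(q)L(w,\sigma)=f,\qquad
N\partial_t\sigma+M\sigma+Du=g,
\end{equation}
then, with $C$ depending only on $G_1$ and $p$,
\begin{multline*}
\frac{d}{dt}\int_\Omega\big(A(q)w\cdot w+N\sigma:\sigma\big)\,dx
+2\mu\|\sigma\|^2\\
\le C|\nabla\cdot v|_\infty\|w\|^2+C\|f\|\,\|w\|+2\|g\|\,\|\sigma\| .
\end{multline*}
\end{lem}

\begin{proof}
Suppose first that $w,\sigma\in C^1([0,T],H^1)$. Multiply the two
equations by $2Aw$ and $2\sigma$, add, and integrate. The coupling terms
disappear by \eqref{skew}, leaving
\begin{multline*}
\frac{d}{dt}\int_\Omega(Aw\cdot w+N\sigma:\sigma)\,dx
+2\int_\Omega M\sigma:\sigma\,dx\\
=\int_\Omega(\Gamma w\cdot w+2Aw\cdot f+2g:\sigma)\,dx,
\end{multline*}
where
\[
\Gamma=\partial_tA+v\cdot\nabla A+A\,\nabla\cdot v
=\big(A(q)-\rho p'(\rho)A'(q)\big)\nabla\cdot v .
\]
This identity implies the claim.

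In general, mollify in $x$. The pair $(J_\delta w,J_\delta\sigma)$ solves
\eqref{linear} with right sides
$J_\delta f+[v,J_\delta]\cdot\nabla w+[B,J_\delta]L(w,\sigma)$ and
$J_\delta g$. By Friedrichs' lemma \cite{F}, if $a$ is Lipschitz and
$h\in L^2$, then $[a,J_\delta]\partial_{x_j}h$ has norm at most
$C|\nabla a|_\infty\|h\|$ and tends to $0$ in $L^2$. So the identity,
integrated in time, passes to the limit $\delta\to0$.
\end{proof}

\section{Compatibility theorem}

From now on $(\rho,v)$ denotes a solution of the isentropic
Navier-Stokes equations, $\tau$ is its stress \eqref{newton}, and
$U=(q,v)=(p(\rho),v)$. Solutions of \eqref{maxwell} carry a superscript
$\epsilon$. Put
\[
\tau_{1\epsilon}=\epsilon_1\tau^\circ=-2\epsilon_1\nu(Dv)^\circ,\qquad
\tau_{2\epsilon}=\frac{\epsilon_2}{3}\tr\tau=-\epsilon_2\kappa\nabla\cdot v .
\]
The case $\epsilon_1=\epsilon_2$ of the following result is Theorem 3.1
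of \cite{Y}.

\begin{thm}\label{main}
Let $s\ge3$ be an integer and $T_*<\infty$. Assume that $\rho$ and $v$
are bounded and continuous on $\Omega\times[0,T_*]$, that $\inf\rho>0$,
and that
\[
\nabla\rho\in C([0,T_*],H^s),\qquad v\in C^1([0,T_*],H^{s+1}).
\]
There are $\epsilon_0,K>0$ with the following property. Whenever
$\epsilon=\max\{\epsilon_1,\epsilon_2\}\le\epsilon_0$, the system
\eqref{maxwell} has exactly one classical solution that equals
$(\rho,\rho v,\tau_{1\epsilon},\tau_{2\epsilon})$ at $t=0$ and satisfies
\[
(\rho^\epsilon-\rho,\ \rho^\epsilon v^\epsilon,\ \tau_1^\epsilon,\
\tau_2^\epsilon)\in C([0,T_*],H^s).
\]
For this solution,
\begin{equation}\label{rate}
\sup_{0\le t\le T_*}\big\|
(\rho^\epsilon,\rho^\epsilon v^\epsilon,\tau_1^\epsilon,\tau_2^\epsilon)
-(\rho,\rho v,\tau_{1\epsilon},\tau_{2\epsilon})\big\|_s\le K\epsilon^2 .
\end{equation}
\end{thm}

Since $T_*$ is arbitrary, we obtain

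\begin{cor}
If the hypotheses hold for every finite $T_*$, then the lifespan of the
solution of \eqref{maxwell} tends to infinity as $\epsilon\to0$.
\end{cor}

We now reduce the theorem to an a priori bound. Products and
compositions are handled by the elementary Lemma \ref{calculus} below.
The hypotheses give
\begin{equation}\label{background}
\tau,\quad\partial_t\tau,\quad\nabla U,\quad\partial_tU,\quad
L(U,\tau)\ \in\ C([0,T_*],H^s).
\end{equation}
Indeed, $\rho$ is continuous in time in the sup norm, because
$\partial_t\rho=-\nabla\cdot(\rho v)$ is bounded. It then suffices to use,
in this order, $\nabla q=p'(\rho)\nabla\rho$,
$\partial_tq=-v\cdot\nabla q-\rho p'(\rho)\nabla\cdot v$ and
$L(U,\tau)=-A(q)(\partial_tU+v\cdot\nabla U)$.

Write $U^\epsilon=U+w$ with $w=(\pi,u)$, and $\tau^\epsilon=\tau+\sigma$.
Subtracting the two versions of \eqref{system}, we see that the Cauchy
problem in the theorem is equivalent to
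\begin{equation}\label{error}
\begin{aligned}
\partial_tw+v^\epsilon\cdot\nabla w+B(q^\epsilon)L(w,\sigma)&=R,\\
N\partial_t\sigma+M\sigma+Du&=-N\partial_t\tau,
\end{aligned}
\end{equation}
with $(w,\sigma)=0$ at $t=0$, where
\[
R=-u\cdot\nabla U-\big(B(q^\epsilon)-B(q)\big)L(U,\tau).
\]

For \emph{fixed} parameters we use the classical local theory of
symmetric hyperbolic systems \cite{K}, \cite[Chapter 2]{Ma}, in the
following form. Let $b$ be bounded with
$\partial_tb,\nabla b\in C([0,T_*],H^{s-1})$, let $h\in C([0,T_*],H^s)$,
and consider
\[
A_0\partial_tE+\sum_{j=1}^3A_j\partial_{x_j}E=F_0E+F_1h,\qquad E|_{t=0}=0 .
\]
The matrices $A_j,F_i$ are smooth functions of $(b,E)$ on an open set
$O$, the $A_j$ are symmetric, $A_0$ is positive definite, and $(b,0)$
stays in a compact subset of $O$. Then there is a unique maximal
solution $E\in C(J,H^s)\cap C^1(J,H^{s-1})$, on an interval
$J\subset[0,T_*]$ starting at $0$. Moreover $J=[0,T_*]$ if $\|E\|_s$ is
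bounded on $J$ and $(b,E)$ stays in a compact subset of $O$. This applies
to \eqref{error}, after its first equation is multiplied by
$A(q^\epsilon)$, with
\[
E=(w,\sigma),\qquad b=U,\qquad h=(\nabla U,L(U,\tau),\partial_t\tau),
\]
and with $O$ defined by $U\in G$, $U+w\in G$.

By Sobolev's inequality we can fix $r>0$ and a compact $G_1\subset G$
such that $U+w$ takes values in $G_1$ whenever $\|w\|_s\le r$. Section 4
provides a constant $K_0$, independent of $\epsilon_1,\epsilon_2$ and
$T\in J$, such that \emph{if $\|w\|_s\le r$ on $[0,T]$, then}
\begin{equation}\label{apriori}
\|w(T)\|_s^2+\|N^{1/2}\sigma(T)\|_s^2+\int_0^T\|\sigma\|_s^2\,dt
\le K_0^2\epsilon^4 .
\end{equation}

Choose $\epsilon_0$ with $K_0\epsilon_0^2<r$. The continuous function
$\|w\|_s$ starts at $0$, and by \eqref{apriori} there is no first time at
which it equals $r$. Hence \eqref{apriori} holds throughout $J$. Since
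$N$ is invertible, $\|\sigma\|_s$ is also bounded on $J$ for fixed
parameters, and therefore $J=[0,T_*]$.

It remains to return to the original unknowns. The pair $(\rho,\rho v)$
is a smooth function of $U$, so Lemma \ref{calculus} shows that its error
is continuous in $H^s$ and has norm at most $C\|w\|_s$. By \eqref{MN},
\[
\|N^{1/2}\sigma\|_s^2=\tfrac12\|\tau_1^\epsilon-\tau_{1\epsilon}\|_s^2
+\|\tau_2^\epsilon-\tau_{2\epsilon}\|_s^2 .
\]
This gives \eqref{rate} and the stated regularity. The solution is
classical because $H^{s-1}$ consists of continuous functions. It is
unique because the change of unknowns is invertible and \eqref{error}
has only one solution.

\section{Error estimate}

Let $X$ be the space of bounded functions with gradient in $H^{s-1}$,
with norm $\|f\|_X=|f|_\infty+\|\nabla f\|_{s-1}$. Since $s\ge3$, we have
$H^s\subset X\subset W^{1,\infty}$. The following inequalities are
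standard (see \cite[Chapter 2]{Ma}); we include their proof.

\begin{lem}\label{calculus}
Let $Y$ be $H^s$ or $X$.

{\rm(i)} For $|\alpha|\le s$ we have
$\|[\partial_x^\alpha,f]h\|\le C\|f\|_X\|h\|_{s-1}$. Also
$\|fh\|_Y\le C\|f\|_X\|h\|_Y$.

{\rm(ii)} Let $\phi$ be smooth on a convex open set. If $f$ and $h$ range
over a bounded subset of $X$ and take values in a fixed compact subset of
that set, then $\|\phi(f)\|_X\le C$ and
$\|\phi(f)-\phi(h)\|_Y\le C\|f-h\|_Y$.
\end{lem}

\begin{proof}
(i) The commutator is a sum of terms
$\partial_x^\beta f\,\partial_x^\gamma h$ with $|\beta|\ge1$ and
$|\beta|+|\gamma|\le s$. The two factors lie in $H^{s-|\beta|}$ and
$H^{s-1-|\gamma|}$. These indices are nonnegative and their sum is at
least $2$, so $H^2\subset L^\infty$ and $H^1\subset L^4$ bound the product
in $L^2$. It follows that $X$ multiplies $H^{s-1}$ and $H^s$, and hence
also $X$.

(ii) For $1\le|\alpha|\le s$, each term of $\partial_x^\alpha\phi(f)$ is
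a bounded function times a product of derivatives of $f$ of total order
$|\alpha|$. At most one factor has order above $s-2$. Estimate a factor
of highest order in $L^2$ and the others in $L^\infty$. For the second
bound write $\phi(f)-\phi(h)=\psi(f,h)(f-h)$ with $\psi$ smooth, and
apply the first bound and (i).
\end{proof}

We now prove \eqref{apriori}. Assume that $\|w\|_s\le r$ on $[0,T]$. The
constants $C$ below do not depend on $\epsilon_1$, $\epsilon_2$ or $T$.
The function $U^\epsilon$ takes values in $G_1$, and
$\|U^\epsilon\|_X\le C$. Lemma \ref{calculus} and \eqref{background} thus
give
\[
\|v^\epsilon\|_X+\|B(q^\epsilon)\|_X\le C,\qquad \|R\|_s\le C\|w\|_s .
\]

For $|\alpha|\le s$, apply $\partial_x^\alpha$ to \eqref{error}. The pair
$(\partial_x^\alpha w,\partial_x^\alpha\sigma)$ solves \eqref{linear},
with $U^\epsilon$ in the coefficients and with
\[
f=\partial_x^\alpha R-[\partial_x^\alpha,v^\epsilon]\cdot\nabla w
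-[\partial_x^\alpha,B(q^\epsilon)]L(w,\sigma),\qquad
g=-N\partial_x^\alpha\partial_t\tau .
\]
By Lemma \ref{calculus}(i), \eqref{MN} and \eqref{background},
\[
\|f\|\le C(\|w\|_s+\|\sigma\|_s),\qquad \|g\|\le C\epsilon^2 .
\]
Since $U^\epsilon$ solves the first equation of \eqref{system},
Lemma \ref{energy} applies. Sum it over $\alpha$ and set
\[
\mathcal E=\sum_{|\alpha|\le s}\int_\Omega
\big(A(q^\epsilon)\partial_x^\alpha w\cdot\partial_x^\alpha w
+N\partial_x^\alpha\sigma:\partial_x^\alpha\sigma\big)\,dx ,
\]
which is comparable to $\|w\|_s^2+\|N^{1/2}\sigma\|_s^2$ because
$U^\epsilon$ takes values in $G_1$. We obtain
\[
\mathcal E'+2\mu\|\sigma\|_s^2
\le C\|w\|_s^2+C\big(\|w\|_s+\epsilon^2\big)\|\sigma\|_s
\le \mu\|\sigma\|_s^2+C(\mathcal E+\epsilon^4).
\]
As $\mathcal E(0)=0$, Gronwall's inequality yields
\[
\mathcal E(T)+\mu\int_0^T\|\sigma\|_s^2\,dt\le(e^{CT_*}-1)\,\epsilon^4 .
\]
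This is \eqref{apriori}, and Theorem \ref{main} follows. \qed

\begin{thebibliography}{99}

\bibitem{CWZZ} H. Chen, T. Wang, J. Zhang and H. Zhao,
\emph{Approximation of the relaxed Euler system at the level of the
compressible Navier-Stokes equations}, arXiv:2610.39552 (2026).

\bibitem{F} K. O. Friedrichs, \emph{The identity of weak and strong
extensions of differential operators}, Trans. Amer. Math. Soc.
\textbf{55} (1944), 132--151.

\bibitem{HR} Y. Hu and R. Racke, \emph{Compressible Navier-Stokes
equations with revised Maxwell's law}, J. Math. Fluid Mech. \textbf{19}
(2017), 77--90.

\bibitem{K} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric
hyperbolic systems}, Arch. Ration. Mech. Anal. \textbf{58} (1975),
181--205.

\bibitem{MZ} Z. Ma and W. Zhao, \emph{Validity of relaxation models
arising from numerical schemes for hyperbolic-parabolic systems},
arXiv:2510.22923 (2025).

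\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of
Conservation Laws in Several Space Variables}, Springer, New York, 1984.

\bibitem{MN} A. Matsumura and T. Nishida, \emph{The initial value problem
for the equations of motion of viscous and heat-conductive gases},
J. Math. Kyoto Univ. \textbf{20} (1980), 67--104.

\bibitem{Max} J. C. Maxwell, \emph{On the dynamical theory of gases},
Philos. Trans. Roy. Soc. London \textbf{157} (1867), 49--88.

\bibitem{MS} G. M\'etivier and S. Schochet, \emph{The incompressible
limit of the non-isentropic Euler equations}, Arch. Ration. Mech. Anal.
\textbf{158} (2001), 61--90.

\bibitem{P} Y.-J. Peng, \emph{Relaxed Euler systems and convergence to
Navier-Stokes equations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire
\textbf{38} (2021), 369--401.

\bibitem{PW} Y.-J. Peng and V. Wasiolek, \emph{Parabolic limit with
differential constraints of first-order quasilinear hyperbolic systems},
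Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{33} (2016),
1103--1130.

\bibitem{Y} W.-A. Yong, \emph{Newtonian limit of Maxwell fluid flows},
Arch. Ration. Mech. Anal. \textbf{214} (2014), 913--922; arXiv:1303.0373.

\end{thebibliography}

\end{document}
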